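\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\eqr}[1]{Eq.~(\ref{#1})}
\newcommand{\eqrs}[2]{Eqs.~(\ref{#1}) and (\ref{#2})}
\newcommand{\EK}{\mathbf{K}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FP}{\mathrm{FP}\!}
\begin{document}
\title{\bf Strange Quark Content of Protons at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strange-quark part of the proton mass and the pion-nucleon sigma term are
derived through order $m_q^{5/2}$ in three-flavour chiral perturbation theory.
This is the leading two-loop order, one beyond existing calculations. The
underlying mass formula is given in closed form for the whole baryon octet. It
yields a sum rule for the strangeness ratio $y$ with no third- or fourth-order
low-energy constants. For standard couplings, the new terms exceed the lattice
value of the strange sigma term several times over.
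\end{abstract}

New lattice results at physical quark masses \cite{ETM26} give
\begin{equation}
\sigma_s \;=\; m_s\frac{\partial m_N}{\partial m_s} \;=\;
\frac{y}{2}\,\frac{m_s}{\hat m}\,\sigma_{\pi N} \;=\; 58\pm17\;\mbox{MeV}
\label{sigs}
\end{equation}
for the strange-quark part of the proton mass, and $y=0.080\pm0.024$. Here
$\hat m=(m_u+m_d)/2$ and
\begin{equation}
\sigma_{\pi N}=\hat m\,\frac{\partial m_N}{\partial\hat m}\;,\qquad
y=\frac{2\langle p|\bar ss|p\rangle}{\langle p|\bar uu+\bar dd|p\rangle}\;.
\label{ydef}
\end{equation}
The $2+1$ flavour averages $\sigma_s=44.9(6.4)$ MeV and $m_s/\hat m=27.42(12)$
\cite{FLAG}, with the dispersive $\sigma_{\pi N}=56.0(3.5)$ MeV in the same
isospin convention \cite{RS}, correspond to $y=0.058(9)$. Twenty years ago,
Scadron, Kleefeld and Rupp \cite{SKR} obtained $y\sim5\%$, although their
inputs for $\sigma_s$ and $m_s/\hat m$ were both about four times too small.
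They argued that such a value calls chiral perturbation theory (ChPT) into
question.

What ChPT says about $y$ has changed with the order of the calculation. In
1981, Gasser \cite{G81} included the terms of order $m_q^{3/2}$ in the baryon
masses, which later led to $y\approx0.2$ and $\sigma_s\approx130$ MeV
\cite{GLS91}. Borasoy and Mei{\ss}ner \cite{BM97} completed order $m_q^2$,
found $y=0.21\pm0.20$, and estimated some two-loop pieces. Covariant loops with
the decuplet then showed that a small $y$ is compatible with a large
$\sigma_{\pi N}$ \cite{AGMO}. The most advanced three-flavour analyses
\cite{N3LO} still stop at one loop and order $m_q^2$. Complete two-loop results
exist for {\em two} \/flavours, from McGovern and Birse \cite{MB99} to the
covariant calculations of Refs.~\cite{SDGS,EOMS}. There, however, $m_s$ is
hidden in the low-energy constants, so that $\sigma_s$ is out of reach.

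Here we derive the complete three-flavour term of order $m_q^{5/2}$, to our
knowledge for the first time. The advance is in the chiral order to which
$\sigma_s$ and $y$ are known. We do not obtain a more precise number for $y$
than the lattice does.

We work in the isospin limit and expand the mass of an octet baryon $B$ at
fixed $m_s/\hat m$,
\begin{equation}
m_B=m_0+m_B^{(2)}+m_B^{(3)}+m_B^{(4)}+m_B^{(5)}+\dots\;,
\label{exp}
\end{equation}
with $m_B^{(n)}$ of order $m_q^{n/2}$ up to logarithms. The decuplet and
heavier states enter through the low-energy constants. Let $P,Q$ label the
multiplets $\pi,K,\eta$, with physical masses $\bar M_P$ and lowest-order
masses $M_\pi^2=2B_0\hat m$, $M_K^2=B_0(\hat m+m_s)$,
$3M_\eta^2=4M_K^2-M_\pi^2$. Let $F_0$, $D$, $F$ be the decay constant and the
axial couplings in the chiral limit. On the traceless baryon matrices, define
\begin{equation}
T^aB=\tfrac12[\lambda^a,B]\;,\qquad
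A^aB=D\{\lambda^a,B\}+F[\lambda^a,B]-\mbox{trace}\;.
\end{equation}
The known terms \cite{G81,BM97} are as follows. The term $m_B^{(2)}$ is linear
in the quark masses,
\begin{equation}
m_B^{(3)}=-\frac{1}{32\pi F_0^2}\sum_P C_PM_P^3\;,\qquad
C_P=\sum_{a\in P}\langle B|A^aA^a|B\rangle\;,
\label{m3}
\end{equation}
and $m_B^{(4)}$ is a quadratic form in the quark masses, plus such forms times
$\ln M_P^2$.

Our main result is that, up to terms of order $m_q^3$ times logarithms,
\begin{equation}
\boxed{\;m_B^{(3)}+m_B^{(5)}\;=\;\Pi_B+R_B\;}
\label{main}
\end{equation}
The first term contains only physical masses and the on-shell pseudoscalar
meson-baryon couplings $g_{aBB'}$:
\begin{equation}
\Pi_B=-\sum_{a,B'}\frac{|g_{aBB'}|^2}{32\pi m_B^2}
\left[\bar M_a^2-(m_{B'}-m_B)^2\right]\sqrt{\bar M_a^2-\omega_*^2}\;,\qquad
\omega_*=\frac{m_B^2-m_{B'}^2+\bar M_a^2}{2m_B}\;.
\label{pole}
\end{equation}
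For the proton, the sums over charge states give $3g_{\pi NN}^2$,
$g_{\eta NN}^2$, $g_{KN\Lambda}^2$ and $3g_{KN\Sigma}^2$. The second term is
finite and depends on no coupling other than $D$, $F$ and $F_0$:
\begin{equation}
R_B=\frac{2}{(4\pi)^3F_0^4}\sum_{PQ=\pi K,\,\pi\eta,\,K\eta}
\left[v_{PQ}\,H_0(M_P,M_Q)+\frac{w_{PQ}}{48}\,H_1(M_P,M_Q)\right].
\label{rem}
\end{equation}
With $x=M^2/M'^2\le1$, and $\EK$, $\EE$ the complete elliptic integrals of
modulus $\sqrt{1-x}$,
\begin{equation}
\begin{split}
H_0(M,M')&=\frac{M'^5}{15}\left[2(1-x+x^2)\,\EE-x(1+x)\,\EK\right],\\
H_1(M,M')&=\frac{M'^5}{5}\left[8x(1+x)\,\EK-(1+14x+x^2)\,\EE\right].
\end{split}
\label{H}
\end{equation}
The weights are $v_{\pi\eta}=0$ and
$v_{\pi K}=v_{K\eta}=\frac98,\frac94,\frac34,\frac98$ for
$N,\Lambda,\Sigma,\Xi$, together with
\begin{equation}
\begin{array}{ll}
N: & w_{\pi K}=38D^4+24D^3F+116D^2F^2-72DF^3+150F^4\;,\\[1mm]
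   & w_{\pi\eta}=8(D+F)^2(D-3F)^2\;,\\[1mm]
   & w_{K\eta}=\frac23(5D^2-6DF+9F^2)^2-\frac{32}{9}D^2(D-3F)^2\;,\\[2mm]
\Lambda: & w_{\pi K}=44D^4+328D^2F^2+108F^4\;,\quad
           w_{\pi\eta}=\frac{64}{3}D^4\;,\\[1mm]
   & w_{K\eta}=\frac{76}{9}D^4+8D^2F^2+108F^4\;,\\[2mm]
\Sigma: & w_{\pi K}=36D^4+\frac{136}{3}D^2F^2+164F^4\;,\quad
          w_{\pi\eta}=\frac{64}{9}D^4+\frac{256}{3}D^2F^2\;,\\[1mm]
   & w_{K\eta}=\frac{44}{3}D^4+\frac{200}{3}D^2F^2+36F^4\;.
\end{array}
\label{w}
\end{equation}
The $\Xi$ follows from the nucleon by $F\to-F$. Differentiating as in
\eqrs{sigs}{ydef} gives $\sigma_s$, $\sigma_{\pi N}$ and $y$. The idea of
absorbing fifth-order terms into the physical coupling is due to McGovern and
Birse \cite{MB99}, who found that nothing is left over for pions alone. The
remainder $R_B$ appears only when the meson masses differ.

To derive \eqr{main}, we use heavy-baryon ChPT \cite{JM91}, regularized in $d$
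space dimensions. Consider a graph with $L$ loops, baryonic vertices of orders
$n_i$, and mesonic vertices of orders $n_j'$. It contributes to $m_B^{(n)}$
with $n=1+2L+\sum(n_i-1)+\sum(n_j'-2)$. Tree graphs are analytic in the quark
masses. So $m_B^{(5)}$ consists of the one-loop terms of degree $5/2$ in $m_q$,
and of the two-loop graphs with lowest-order vertices.

With $e=\sqrt{\mathbf k^2+M_a^2}$, put $d\mu_a=d^dk/[(2\pi)^d2e]$ and
$d\rho_a=(\mathbf k^2/d)\,d\mu_a$. We shall need, for $d\to3$,
\begin{equation}
\begin{gathered}
G_a(\omega)=\int\!\frac{2e\,d\mu_a}{e^2+\omega^2}\to
-\frac{(\omega^2+M_a^2)^{1/2}}{4\pi}\;,\qquad
h_a(\omega)=\int\!\frac{2e\,d\rho_a}{e^2+\omega^2}\to
\frac{(\omega^2+M_a^2)^{3/2}}{12\pi}\;,\\
t_a=\int\!\frac{d\rho_a}{e}=\frac{h_a(0)}{2}\;,\qquad
\Delta_a=\int\!\frac{d\rho_a}{e^2}=\int\! d\mu_a=
\frac{M_a^2}{16\pi^2}\Big(\ln\frac{M_a^2}{\mu^2}+\frac{2}{d-3}
+\mbox{const}\Big)\;.
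\end{gathered}
\label{basic}
\end{equation}
The two forms of $\Delta_a$ are related by a partial integration in
$\mathbf k$.

We begin with the one-loop graphs, using the standard reduction to a scalar
integral (see, e.g., Ref.~\cite{BL99}). In them, all masses and couplings have
their tree values, counterterms included, which are power series in $m_q$.
Meson tadpoles give only integer degrees in $m_q$. In the other graphs, written
covariantly and averaged over spin, the numerator is a polynomial in the two
denominators
\[
k^2-M^2\;,\qquad (p-k)^2-m_{B'}^2=(k^2-M^2)-2m_B(k_0-\omega_*)\;.
\]
Cancelling the first leaves a scaleless integral in the heavy-baryon expansion,
and cancelling the second leaves a tadpole. We may therefore put both internal
particles on shell in the numerator. Each vertex then becomes $ig\gamma_5$, and
the spinor factor is
$m_{B'}-m_B+\omega_*=[M^2-(m_{B'}-m_B)^2]/2m_B$. The term $k^2-M^2$ in the
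baryon denominator can be dropped for the same reason. The $k_0$ integral gives
\begin{equation}
\frac{|g|^2}{4m_B^2}\left[M^2-(m_{B'}-m_B)^2\right]
\int\!\frac{d\mu}{e-\omega_*}\;.
\end{equation}
Since $\omega_*=O(m_q)$, the part of the integral that is odd in $\omega_*$ has
integer degrees only. The even part is
$G(i\omega_*)/2=-\sqrt{M^2-\omega_*^2}/8\pi$. Hence the one-loop terms of
half-integer degree sum to $\Pi_B$, evaluated with tree-level parameters. It
remains to show that the two-loop graphs make these parameters physical and
add $R_B$.

In the two-loop graphs the baryon is a static source at the origin. With
$\phi=\phi^a\lambda^a$ and the exponential parametrization, its Euclidean
interaction is
\begin{equation}
V=Y^{ia}\Big(\partial_i\phi-\frac{[\phi,[\phi,\partial_i\phi]]}{24F_0^2}
\Big)^{\!a}+\frac{i}{2F_0^2}f^{abc}T^c\phi^a\partial_\tau\phi^b+O(\phi^4)\;,
\qquad Y^{ia}=\frac{\sigma^iA^a}{2F_0}\;.
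\label{V}
\end{equation}
Vertices with an odd number of mesons carry one spatial derivative, and those
with an even number carry one time derivative. Writing $\alpha=(i,a)$ and
$\beta=(j,b)$, second-order perturbation theory gives
$-\sum t_aY_\alpha^2$, which is \eqr{m3}.

At two loops, either four meson legs end on the baryon, or two do and there is
one four-meson vertex. A fully self-contracted even vertex vanishes, because
$\langle\phi\,\partial_\tau\phi\rangle=0$ at coincident points. A two-meson
vertex joined to two one-meson vertices also vanishes, because
$\langle\phi(\tau)\partial_i\phi(\tau')\rangle=0$ at the origin. Three classes
of graphs are left.

(i) {\em One exchanged meson, with a tadpole on its propagator or on a vertex.}
These graphs insert the one-loop correction to $M_a^2$ into \eqr{m3}. They also
multiply each coupling by the vertex tadpole factor
$1-\sum_{bc}(f^{abc})^2\Delta_b/6F_0^2$ and by the meson wave-function factor
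$\sqrt{Z_a}$. These two factors cancel, since the meson kinetic term is the
square of the bracket in \eqr{V}. They cancel in the same way in $g_{aBB'}$.

(ii) {\em Two two-meson vertices.} Let $\tilde G_a(\tau)$ be the Fourier
transform of $G_a$. The two contractions in
$-\int_0^\infty d\tau\,\langle V(\tau)V(0)\rangle$ give
\begin{equation}
\sum_{ab}\frac{(f^{abc}T^c)^2}{4F_0^4}\int_0^\infty\!\!d\tau\,
\big(\tilde G_a'\tilde G_b'-\tilde G_a\tilde G_b''\big)
=\sum_{ab}\frac{(f^{abc}T^c)^2}{4F_0^4}\int\!\frac{d\omega}{2\pi}\,
\omega^2G_aG_b
=\sum_{ab}\frac{(f^{abc}T^c)^2}{(4\pi)^3F_0^4}\,H_0\;.
\label{swave}
\end{equation}
Here and below, with $W=[(\omega^2+M_a^2)(\omega^2+M_b^2)]^{1/2}$,
\begin{equation}
H_0=\FP\int_0^\infty\! d\omega\,\omega^2W\;,\qquad
H_1=\FP\int_0^\infty\! d\omega\,\frac{W^3-M_a^3M_b^3}{\omega^2}\;.
\label{Hint}
\end{equation}
In $d$ dimensions, the divergent parts of both integrands are powers
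$\omega^{2d-2-2n}$. None of them equals $1/\omega$ at $d=3$, so there is no
pole. The finite part FP just drops powers of the upper limit.

(iii) {\em Four one-meson vertices.} Fourth-order Rayleigh-Schr\"odinger theory
gives the nested graph, the crossed graph and the normalization term:
\begin{equation}
E_4=\sum_{\alpha\beta}\int\! d\rho_a(e)\,d\rho_b(e')\left[
-\frac{Y_\alpha Y_\beta^2Y_\alpha}{e^2(e+e')}
-\frac{Y_\beta Y_\alpha Y_\beta Y_\alpha}{ee'(e+e')}
+\frac{Y_\alpha^2Y_\beta^2}{e^2e'}\right].
\end{equation}
Spin, isospin and hypercharge forbid mixing within the octet, and they make
each multiplet sum of $Y_\alpha^2$ diagonal. Now use
$1/[e^2(e+e')]=1/(e^2e')-1/[ee'(e+e')]$ and symmetrize in $\alpha,\beta$. With
$X_{\alpha\beta}=i[Y_\alpha,Y_\beta]$, this yields\footnote{Arranging baryon
loops in commutators is familiar from large-$N_c$ QCD \cite{DJM}. No $1/N_c$
expansion is made here.}
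\begin{equation}
E_4=\frac12\sum_{\alpha\beta}\Big(J_{ab}X_{\alpha\beta}^2
+t_a\Delta_b\,[Y_\beta,[Y_\beta,Y_\alpha^2]]\Big)\;,\qquad
J_{ab}=\int\!\frac{d\rho_a\,d\rho_b}{ee'(e+e')}\;.
\label{E4a}
\end{equation}
To evaluate $J_{ab}$, let
$u_a=h_a(\omega)-h_a(0)=-2\omega^2\int d\rho_a/[e(e^2+\omega^2)]$. Integrating
over $\omega$ first shows that
\[
\int\!\frac{d\omega}{2\pi}\,\frac{u_au_b}{\omega^2}=2J_{ab}\;,\qquad
\int\!\frac{d\omega}{2\pi}\,\frac{u_a}{\omega^2}=-\Delta_a\;.
\]
These integrals converge for $-2<d<0$, and the identities extend by analytic
continuation. Since
$u_au_b=h_ah_b-h_a(0)h_b(0)-2t_au_b-2t_bu_a$, we get
\begin{equation}
J_{ab}=t_a\Delta_b+t_b\Delta_a+\frac{H_1}{288\pi^3}\;.
\end{equation}
Insert this in \eqr{E4a} and use the identity
$[Y_\beta,[Y_\beta,Y_\alpha^2]]=
\{Y_\alpha,[Y_\beta,[Y_\beta,Y_\alpha]]\}-2X_{\alpha\beta}^2$. The result is
\begin{equation}
E_4=-\sum_\alpha t_a\{Y_\alpha,\delta Y_\alpha\}
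+\sum_{\alpha\beta}\frac{H_1X_{\alpha\beta}^2}{576\pi^3}\;,\qquad
\delta Y_\alpha=\sum_\beta\Delta_b\Big(Y_\beta Y_\alpha Y_\beta
-\tfrac12\{Y_\beta^2,Y_\alpha\}\Big)\;.
\label{E4b}
\end{equation}

The matrix $\delta Y_\alpha$ is the one-loop vertex graph at zero energy
transfer, plus the baryon wave-function renormalization. This is the whole loop
correction of order $m_q$ to the on-shell coupling. Indeed, the tadpoles cancel
as in (i), and loops joining a one-meson to a two-meson vertex vanish as above.
The on-shell energy transfer $\omega_*$ changes the loop only at order
$m_q^{3/2}$.

Class (i) and the first term of \eqr{E4b} are therefore the change of $\Pi_B$
when meson masses and couplings go from their tree to their physical values.
This holds in $d$ dimensions, so all poles at $d=3$ are absorbed in these
finite quantities. The loop corrections to the baryon masses inside $\Pi_B$
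matter only at order $m_q^3$.

In the finite second term of \eqr{E4b} we may set $d=3$. From
$[\sigma^iA^a,\sigma^jA^b]=\delta^{ij}[A^a,A^b]
+i\epsilon^{ijk}\sigma^k\{A^a,A^b\}$, we have
\[
\sum_{ij}X_{\alpha\beta}^2=\frac{3}{16F_0^4}
\left(2\{A^a,A^b\}^2-[A^a,A^b]^2\right).
\]
For equal masses both integrands in \eqr{Hint} are polynomials, so
$H_0=H_1=0$. Each pair of different multiplets occurs twice. Adding
\eqr{swave}, we arrive at \eqrs{main}{rem}, with
\begin{equation}
v_{PQ}=\!\!\sum_{a\in P,\,b\in Q}\!\!\langle(f^{abc}T^c)^2\rangle\;,\qquad
w_{PQ}=\!\!\sum_{a\in P,\,b\in Q}\!\!
\langle2\{A^a,A^b\}^2-[A^a,A^b]^2\rangle\;,
\label{vw}
\end{equation}
where the expectation values are taken in the state $B$.

Next we evaluate the integrals. Write $W^2=\omega^4+s\omega^2+p$, with
$s=M^2+M'^2$ and $p=M^2M'^2$, and let
$j_n=\FP\int_0^\infty d\omega\,\omega^{2n}/W$. The substitution
$\omega=M\tan\theta$ gives $j_0=\EK/M'$ and $j_1=-M'\EE$. The large-$\omega$
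expansion of $\omega^{2n+1}W$ has no constant term, so integrating its
derivative gives
\[
(2n+3)\,j_{n+2}+(2n+2)\,s\,j_{n+1}+(2n+1)\,p\,j_n=0\;.
\]
With one partial integration in $H_1$, it follows that
\begin{equation}
\begin{split}
H_0&=j_3+sj_2+pj_1=\tfrac1{15}\left[(6p-2s^2)\,j_1-sp\,j_0\right],\\
H_1&=6H_0+3s\,(j_2+sj_1+pj_0)=\tfrac15\left[(s^2+12p)\,j_1+8sp\,j_0\right],
\end{split}
\end{equation}
which is \eqr{H}.

Only the flavour sums remain. For $PQ=\pi K$ or $K\eta$, the sum
$\sum f^{abc}f^{abd}$ equals $\frac34\delta^{cd}$ for kaon indices $c,d$ and
vanishes otherwise. Thus $v=\frac34[3-I(I+1)-(T^8)^2]$, as stated. For $w$ we
have
\begin{equation}
w_{PQ}=2\xi_{PQ}+3r_{PQ}+3r_{QP}\;,\quad
\xi_{PQ}=\sum\langle A^aA^bA^aA^b\rangle\;,\quad
r_{PQ}=\sum\langle A^aA^bA^bA^a\rangle\;,
\label{xr}
\end{equation}
again with $a\in P$ and $b\in Q$. The transition strengths
$c^P_{BB'}=\sum|\langle B'|A^a|B\rangle|^2$, summed over charges, and the
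eigenvalues $\eta_B$ of $A^8$ are
\[
\begin{array}{c|l|l|c}
B & \mbox{pion} & \mbox{kaon} & \sqrt3\,\eta_B\\ \hline
N & N\!:3(D+F)^2 & \Lambda\!:\frac13(D+3F)^2,\;\;\Sigma\!:3(D-F)^2 & 3F-D\\[1mm]
\Lambda & \Sigma\!:4D^2 & N\!:\frac23(D+3F)^2,\;\;\Xi\!:\frac23(D-3F)^2 & -2D\\[1mm]
\Sigma & \Lambda\!:\frac43D^2,\;\;\Sigma\!:8F^2 &
N\!:2(D-F)^2,\;\;\Xi\!:2(D+F)^2 & 2D
\end{array}
\]
They give $r_{PQ}=\sum_{B'}c^P_{BB'}C_Q(B')$ and
$\xi_{P\eta}=\eta_B\sum_{B'}c^P_{BB'}\eta_{B'}$. Isospin algebra gives
\[
\xi_{\pi\pi}=-3(D+F)^4\;,\quad \tfrac{16}{3}D^4-32D^2F^2\;,\quad
\tfrac{16}{9}D^4-32D^2F^2+32F^4
\]
for $N$, $\Lambda$, $\Sigma$. For the rest, note that $\sum_bA^bA^aA^b$ is an
octet operator. It thus equals $A^a$ with new couplings $D',F'$, which are
fixed by its proton matrix elements for $a=3$ and $a=8$:
\[
\begin{split}
D'+F'&=(D+F)\left[\eta_N^2-(D+F)^2\right]+4F(D-F)^2-\tfrac43D(D-F)(D+3F)\;,\\
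3F'-D'&=\sqrt3\,\textstyle\sum_{P,B'}c^P_{NB'}\,\eta_{B'}\;.
\end{split}
\]
The last two terms of the first line come from $\Sigma^+$ and from
$\Lambda\Sigma^0$ interference. The solution is $D'=-2D^3-6DF^2$ and
$F'=6F^3-\frac{10}{3}D^2F$. Then
$\sum_Q\xi_{PQ}=\frac12(D'\partial_D+F'\partial_F)C_P$ yields
\[
\xi_{\pi K}=-(D^2-F^2)\times
\left\{4(D^2+3F^2),\;\;8D^2,\;\;\tfrac83(D^2+6F^2)\right\}
\]
for $N$, $\Lambda$, $\Sigma$, and
$\xi_{KK}=-\frac89D^4-16D^2F^2+24F^4$ for the nucleon. Substitution in \eqr{xr}
gives \eqr{w} and completes the derivation.

For the sigma terms we also need the quark-mass logarithms contained in
$\Pi_B$. Those of the couplings follow from \eqr{E4b}, with
$\sigma^j\sigma^i\sigma^j=-\sigma^i$. They amount to
\begin{equation}
C_P\;\to\;C_P-\frac{1}{4F_0^2}\sum_Q\ell_{PQ}\Delta_Q\;,\qquad
\ell_{PQ}=2\xi_{PQ}+3r_{PQ}+3C_PC_Q\;,
\end{equation}
and are the cubic part of the known one-loop corrections to the axial couplings
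\cite{JM91}. For the nucleon, $\ell_{K\pi}=w_{\pi K}$,
$\ell_{K\eta}=w_{K\eta}$, $\ell_{\pi\eta}=\ell_{\eta\pi}=w_{\pi\eta}$, and
\begin{equation}
\begin{split}
\ell_{\pi\pi}&=48(D+F)^4\;,\qquad
\ell_{\pi K}=4(D+F)(13D^3-D^2F+3DF^2+33F^3)\;,\\
\ell_{\eta\eta}&=\tfrac89(D-3F)^4\;,\qquad
\ell_{\eta K}=\tfrac49(D-3F)^2(7D^2-18DF+27F^2)\;,\\
\ell_{KK}&=\tfrac{620}{9}D^4-144D^3F+232D^2F^2-144DF^3+300F^4\;.
\end{split}
\end{equation}
The logarithms in $\bar M_P^2$ are those of $\sum_Qn_{PQ}\Delta_Q/2F_0^2$, where
\cite{GL85}, for $Q=\pi,K,\eta$,
\[
\begin{gathered}
n_{\pi Q}=\left(M_\pi^2,\,0,\,-\tfrac13M_\pi^2\right),\qquad
n_{KQ}=\left(0,\,0,\,\tfrac23M_K^2\right),\\
n_{\eta Q}=\left(-M_\pi^2,\,\tfrac83M_K^2,\,\tfrac13M_\pi^2-\tfrac43M_\eta^2\right).
\end{gathered}
\]
Expanding \eqr{main}, we therefore find
\begin{equation}
\begin{gathered}
m_B^{(5)}=R_B+\sum_QL_Q\ln\frac{M_Q^2}{\mu^2}+\sum_PM_P\,q_P\;,\\
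L_Q=\frac{M_Q^2}{2048\pi^3F_0^4}\sum_PM_P
\left(\ell_{PQ}M_P^2-3C_P\,n_{PQ}\right).
\end{gathered}
\label{m5}
\end{equation}
The $q_P$ are quadratic forms in $\hat m$ and $m_s$. They collect the recoil
and mass-splitting terms of \eqr{pole}, and the analytic corrections to
$g_{aBB'}$ and $\bar M_P$. The fifth-order term of $\sigma_s$ is
\begin{equation}
\sigma_s^{(5)}=\Big(M_K^2-\tfrac12M_\pi^2\Big)
\Big(\frac{\partial}{\partial M_K^2}
+\frac43\frac{\partial}{\partial M_\eta^2}\Big)\,m_N^{(5)}\;.
\label{sigs5}
\end{equation}

These formulae pass three checks. First, keep only pions and put $g_A=D+F$.
Then $R_N=0$, and \eqrs{pole}{m5} give the terms
\[
\frac{3g_A^2(16g_A^2-3)}{1024\pi^3F_0^4}\,M_\pi^5\ln\frac{M_\pi}{\mu}
+\frac{3g_A^2M_\pi^5}{256\pi F_0^2m_0^2}\;,
\]
in agreement with the two-flavour results \cite{MB99,SDGS}. Second,
two-flavour chiral symmetry forbids a term $M_\pi^2\ln M_\pi$ in $m_N$ for any
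$m_s$. The coefficient $L_\pi$ contains such terms, multiplied by $M_K^3$ and
$M_\eta^3$. But $H_1=-M'^5[\frac15+\frac34x\ln x+O(x)]$ at small $x$, and $R_N$
cancels both exactly. Third, a commutator with one kaon index changes
strangeness by one unit. Cyclicity of the trace then requires
$2w(N)+2w(\Xi)=w(\Lambda)+3w(\Sigma)$ for $\pi K$ and $K\eta$, and \eqr{w}
satisfies both relations.

Near equal masses, $H_0\simeq\frac{\pi}{16}M'^5(1-x)^2$ and
$H_1\simeq-\frac{3\pi}{256}M'^5(1-x)^4$. So $R_B$ and its first derivatives
vanish at $m_s=\hat m$, where it contributes to neither sigma term. Through
third order in $m_s-\hat m$, it is independent of $D$ and $F$.

Finally, we turn to the relation between $y$ and $\sigma_{\pi N}$. The operator
$\hat m\,\partial_{\hat m}+m_s\partial_{m_s}$ maps $m_N$ to
$\sigma_{\pi N}+\sigma_s$. It maps $m_N^{(n)}$ to
$\frac n2m_N^{(n)}+\Lambda_n$, where $\Lambda_2=\Lambda_3=0$, $\Lambda_4$ is the
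sum of the known coefficients of $\ln M_P^2$ in $m_N^{(4)}$ \cite{BM97}, and
\begin{equation}
\Lambda_5=L_\pi+L_K+L_\eta\;,
\end{equation}
because $R_N$ is homogeneous. Subtracting twice \eqr{exp} removes $m_N^{(4)}$,
and \eqr{main} removes the $q_P$. Up to order $m_q^3$ times logarithms, this
gives the sum rule
\begin{equation}
\begin{split}
\Big(1+\frac{y}{2}\frac{m_s}{\hat m}\Big)\sigma_{\pi N}
&=2(m_N-m_0)-m_N^{(2)}-\tfrac12m_N^{(3)}+\Lambda_4+\delta_5\;,\\
\delta_5&=\tfrac12\big(\Pi_N-m_N^{(3)}\big)+\tfrac12R_N+\Lambda_5\;.
\end{split}
\label{sumrule}
\end{equation}
Besides physical masses and couplings, it contains only constants of the
first- and second-order Lagrangians. The new term $\delta_5$ does not depend on
the scale $\mu$.

To indicate the sizes, take $D=0.80$, $F=0.46$, $F_0=92$ MeV, $M_\pi=135$ MeV
and $M_K=495$ MeV. For $\pi K$, $\pi\eta$, $K\eta$, the nucleon weights are
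$w=38.0$, $4.27$, $4.83$, and $H_1/M'^5=-0.096$, $-0.110$, $-0.0001$. For
$\pi K$ and $K\eta$, $H_0/M'^5=0.120$ and $0.010$. Hence
\begin{equation}
m_N^{(3)}\approx-313\;\mbox{MeV}\;,\quad
R_N\approx(66-40)\;\mbox{MeV}=26\;\mbox{MeV}\;,\quad
\Lambda_5\approx227\;\mbox{MeV}\;.
\end{equation}
Through \eqr{sigs5}, $R_N$ alone contributes about 50 MeV to $\sigma_s$. In the
sum rule, $\frac12R_N+\Lambda_5\approx240$ MeV, which corresponds to $0.3$ in
$y$. The first term of $\delta_5$ could cancel this only for
$\Pi_N\approx2.5\,m_N^{(3)}$, whereas the Goldberger-Treiman couplings
$g=(m_B+m_{B'})A/2F_0$ give $\Pi_N\approx m_N^{(3)}$. These figures depend
strongly on the chiral-limit parameters: for $F_0=108$ MeV, the 240 MeV becomes
about 130 MeV. They should not be added to published fits, whose constants would
readjust, and they do not bound the higher orders.

The sum rule cannot predict $y$ without outside information on $m_0$. This
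reflects an elementary freedom, similar to the one noted by Kaplan and Manohar
\cite{KM86} for quark masses. The operator
$\mathrm{Tr}(\mathcal M^\dagger\mathcal M)\,\mathrm{Tr}(\bar BB)$, with
$\mathcal M$ the quark-mass matrix, is chirally invariant and contains no meson
field. Trading it against $m_0$ changes no mass or scattering amplitude at the
physical quark masses. It does shift $\sigma_s$ and $\sigma_{\pi N}$, in the
ratio $m_s^2/2\hat m^2\approx380$. Lowering $\sigma_s$ from 130 to 45 MeV in
this way changes $\sigma_{\pi N}$ by only 0.2 MeV.

A small $y$ therefore does not contradict the premises of ChPT, contrary to the
inference of Ref.~\cite{SKR}. Its distrust of the 130 MeV estimate is
nevertheless supported by \eqr{sumrule}. With standard couplings, the
calculable two-loop term is at least as large as that estimate, and three to
five times the lattice average of $\sigma_s$.

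\end{document}
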